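\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{natbib}

\newcommand{\N}{\ensuremath{\mathbb{N}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{The firework process on $\N$ and its last gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the firework process on $\N$, each informed individual passes a rumor to
everybody within a random distance on its right. Gallo, Garcia, Junior and
Rodr\'{\i}guez computed the probability that the rumor survives, by means of
coupled Markov chains and the renewal theorem.

We prove their formula in a few lines, using only independence and the first
Borel--Cantelli lemma. Call a site a gap if it is out of reach of all the
sites on its left. The probability that $n$ is the last gap is an explicit
product times the survival probability, and it suffices to sum over $n$.
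\end{abstract}

\maketitle

\section{Introduction}

The stochastic modeling of rumors goes back to \citet{DK} and \citet{MT}, who
worked with homogeneously mixing populations. The firework process of
\citet{JMZ} is a spatial model, in which the individuals sit on $\N$ and each
spreader informs a random interval on its right. These authors characterized
survival through the convergence of a series, using the FKG inequality and a
variant of the Borel--Cantelli lemma. Related results were obtained by
\citet{ARS} for coverage processes and by \citet{BZ} in random environment.
See \citet{JMR} for a survey.

The exact survival probability is Theorem~1 of \citet{GGJR}. Their proof
reflects the model and builds a coupled family of Markov chains. Monotonicity
and coalescence of these chains identify the tail of the range of the rumor
with a renewal sequence, whose limit is given by the renewal theorem.
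\citet{GG} treat individuals placed along a renewal process, through a dual
process and again the renewal theorem. Recently, \citet{GR} used renewal
theory to compute the expected range.

The shortest earlier argument that we know concerns the criterion for
survival. It is a Green function computation for the random exchange Markov
chain, presented by \citet[Proposition~1.1]{Z}, who attributes the criterion
to Kesten's appendix to \citet{L}. \citet[Section~3]{BK} apply it to the
present model, viewed as Boolean percolation. This is the work closest to
ours, and we compare the two arguments in Section~\ref{sec:discussion}.

The purpose of this note is to prove the exact formula directly from the
radii, with no auxiliary process, no stopping time and no result of renewal or
Markov chain theory. Two ideas are borrowed. The first is to study the sites
left uncovered by all the intervals, whether or not their owners are informed,
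as in the works just cited and, in the continuum, in \citet{FFS}. The second
is to decompose according to a last occurrence, a classical device for random
walks found for instance in \citet{DE}.

\section{Model and main results}

Let $(R_j)_{j\ge0}$ be i.i.d.\ random variables with values in
$\N\cup\{\infty\}$, where $\N=\{0,1,\ldots\}$, and let
$\alpha_k:=P(R_0\le k)$. To each site $j$ we attach the possibly empty
interval
\[
I_j:=\{m\in\N:\ j<m\le j+R_j\}.
\]
At first only site $0$ is informed, and every informed site $j$ informs all
the sites of $I_j$. Let $M$ be the number of sites that are eventually
informed, and let $\mathcal{A}:=\{M=\infty\}$ be the event that the rumor
survives. Put
\[
a_0:=1,\qquad a_n:=\prod_{i=0}^{n-1}\alpha_i\quad(n\ge1),
\]
and adopt the conventions $1/\infty=0$ and $1/0=\infty$.

\begin{theo}[\citealp{GGJR}]\label{theo:main}
For every distribution of the radii,
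\[
P(\mathcal{A})=\Bigl(\sum_{n\ge0}a_n\Bigr)^{-1}
=\Bigl(1+\sum_{n\ge1}\prod_{i=0}^{n-1}\alpha_i\Bigr)^{-1}.
\]
\end{theo}

The original statement assumes finite radii and $0<\alpha_0<1$. We need
neither assumption.

The earlier proofs also describe the range $M$, and this information is not
lost in our approach. The following result, which plays no role in the proof
of Theorem~\ref{theo:main}, recovers Lemma~1 of \citet{GGJR} and
Theorem~3.1(2) of \citet{GR}.

\begin{prop}\label{prop:range}
The distribution of $M$ is determined by the equations
\begin{equation}\label{eq:range}
\sum_{k=0}^{n}a_k\,P(M>n-k)=1,\qquad n\ge0.
\end{equation}
Moreover, $E(M)=\bigl(\prod_{i\ge0}\alpha_i\bigr)^{-1}$.
\end{prop}

\section{The gaps}\label{sec:gaps}

A site $n\ge0$ is a \emph{gap} if it belongs to none of the intervals $I_j$,
that is, if the event
\[
G_n:=\{j+R_j<n\ \text{ for all } 0\le j<n\}
\]
occurs. Site $0$ is always a gap, and by independence
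\begin{equation}\label{eq:gap}
P(G_n)=\alpha_{n-1}\cdots\alpha_0=a_n.
\end{equation}

The rumor stops exactly at the first positive gap. Indeed, each positive site
before that gap lies in the interval of an earlier site, so it is informed by
induction, while the intervals of the sites before a gap all end before it.
Hence
\begin{equation}\label{eq:M}
M=\inf\{n\ge1:\ n\text{ is a gap}\},\qquad\text{where }\inf\emptyset=\infty.
\end{equation}

\section{Proofs}

\subsection{The survival probability}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $S_n$ be the event that $I_n,I_{n+1},\ldots$ cover all the sites to the
right of $n$. By \eqref{eq:M} we have $S_0=\mathcal{A}$, and shifting the
radii gives $P(S_n)=P(\mathcal{A})$.

If $n$ is a gap, the intervals $I_j$ with $j<n$ cover nothing to the right of
$n$. Therefore
\[
\{n\text{ is the last gap}\}=G_n\cap S_n.
\]
The event $G_n$ depends on $(R_j)_{j<n}$ and the event $S_n$ on
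$(R_j)_{j\ge n}$, so they are independent. Since $0$ is a gap, a last gap
exists exactly when there are finitely many gaps. Summing over $n$,
\begin{equation}\label{eq:key}
\sum_{n\ge0}a_n\,P(\mathcal{A})=P(\text{there are finitely many gaps}).
\end{equation}
If $\sum_n a_n=\infty$, this forces $P(\mathcal{A})=0$. If
$\sum_n a_n<\infty$, the right-hand side equals $1$ by \eqref{eq:gap} and the
first Borel--Cantelli lemma. In both cases $P(\mathcal{A})=1/\sum_n a_n$.
\end{proof}

\subsection{The range of the rumor}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Write $v_m:=P(M>m)$. A site $k\le n$ is the last gap in $\{0,\ldots,n\}$ if,
and only if, $G_k$ occurs and $I_k,I_{k+1},\ldots$ cover $\{k+1,\ldots,n\}$.
These two events are independent. The second has probability $v_{n-k}$, by
\eqref{eq:M} and a shift. Summing over $k$ gives \eqref{eq:range}, which
determines $v_0,v_1,\ldots$ recursively because $a_0=1$.

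Now $E(M)=\sum_{m\ge0}v_m$, the sequence $(a_n)$ decreases to
$a_\infty:=\prod_{i\ge0}\alpha_i$, and \eqref{eq:range} reads
$\sum_{m=0}^{n}v_m a_{n-m}=1$. If $E(M)<\infty$, dominated convergence gives
$a_\infty E(M)=1$. If $E(M)=\infty$, the inequalities
$a_\infty\sum_{m=0}^{n}v_m\le1$ give $a_\infty=0$.
\end{proof}

\section{Discussion and possible extensions}\label{sec:discussion}

\begin{enumerate}
\item For finite radii, the gaps are the zeros of the random exchange chain
$X_0=0$, $X_{n+1}=\max\{X_n-1,R_n\}$. The argument in \citet{Z} solves this
recursion, obtains \eqref{eq:gap}, and invokes the Green function criterion
for recurrence. It is stated there only as a dichotomy, but it also yields
Theorem~\ref{theo:main} once one adds \eqref{eq:M} and the standard fact that
the escape probability of a Markov chain is the reciprocal of its Green
function. Our proof shares \eqref{eq:gap} and \eqref{eq:M} with that route,
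and \eqref{eq:key} is the last-exit decomposition of the chain at $0$. The
simplification is that the decomposition can be read off the intervals, by
splitting the radii at a deterministic site. The chain, its Markov property
and the theorem on Green functions are then unnecessary.

\item Let $(u_n)$ be the renewal sequence whose inter-arrival time $T$
satisfies $P(T>k)=a_k$. Decomposing at the last renewal up to time $n$ gives
$\sum_{k=0}^n a_k u_{n-k}=1$, so $P(M>n)=u_n$ by
Proposition~\ref{prop:range}. This is the identity from which \citet{GGJR}
derive their tail estimates. Their index is $n+1$ because their proof takes
$M$ to be the rightmost informed site. Their results on the reverse firework
process rest on a separate, direct argument, which we do not revisit.

\item That the radii have a common distribution was used only to evaluate
$P(G_n)$ and $P(S_n)$. For independent radii with arbitrary distributions, the
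same proof shows that $\sum_{n\ge0}P(G_n)P(S_n)$ is the probability of having
finitely many gaps. Here $P(S_n)$ is the survival probability of a rumor
started at $n$.
\end{enumerate}

\end{document}
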